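# Contraction: General Norms and Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalakis and Papadimitriou proposed CONTRACTION, the problem of finding an approximate fixpoint of a contraction map, as a candidate CLS-complete problem. It is now known to be solvable in polynomial time for the norms $\ell_2$ and $\ell_\infty$. Both algorithms rest on one fact: the map moves every point closer to the fixpoint. We call the problem with only this promise POINTEDCONTRACTION, and show that it is intractable for general norms.

First, we show that if one-way functions exist, then POINTEDCONTRACTION has no polynomial-time oracle algorithm for one fixed family of norms. These norms can be evaluated in polynomial time, and they can be taken arbitrarily close to the Euclidean norm. Second, we prove unconditionally that $2^{\Omega(d^{1/4})}$ queries are needed in dimension $d$ when the norm is given by an oracle. Third, we show that the full contraction property does not suffice if the map may leave its domain. So an efficient black-box algorithm for all norms would have to use both hypotheses of Banach's theorem. Whether such an algorithm exists remains open.

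## 1 Introduction

The class CLS was defined in [8] to hold total search problems that lie in both PPAD and PLS and that had no known polynomial-time algorithm. Two of its members stood out: CONTRACTION and the P-matrix linear complementarity problem, P-LCP. Fearnley, Gordon, Mehta and Savani [12] showed that contraction becomes CLS-complete when a meta-metric is part of the input. Daskalakis, Tzamos and Zampetakis [9] showed the same for metrics. The class itself is now well understood, since it equals PPAD $\cap$ PLS [11] and is captured by the problem ENDOFPOTENTIALLINE of [12], as shown in [16].

In CONTRACTION proper, distance is measured by a norm, and the norm is a parameter of the problem. Here recent progress has been algorithmic. The Euclidean case has long been solvable by the ellipsoid method [20]. Chen, Li and Yannakakis [6] showed that polynomially many queries suffice for $\ell_\infty$, and Haslebacher, Lill, Schnider and Weber [17] extended this to every $\ell_p$. These two algorithms need exponential time to choose their queries. Polynomial time was then reached for even $p$ [7]. For $\ell_\infty$, a subexponential algorithm [14] and a quasi-polynomial algorithm [24] were followed by a polynomial-time algorithm [23], which also solves simple stochastic games. Fearnley [10] gives an exposition of it.

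The ellipsoid method, the query-efficient algorithms and the polynomial-time algorithm for $\ell_\infty$ have something in common. What they learn from a query $p$ comes from the inequality

$$\|f(p)-p^*\|\le c\,\|p-p^*\|, \tag{1}$$

where $p^*$ is the fixpoint. Fearnley makes this explicit for $\ell_\infty$ by passing to a *hidden vector problem*. Since (1) is enough for two such different norms, one might hope that it is enough for every norm that can be evaluated efficiently.

**Our contribution.** We show that it is not. We define POINTEDCONTRACTION, in which $f$ is a self-map of the cube that is only promised to satisfy (1). Our main result, Theorem 13, gives a family of polynomial-time computable norms for which this problem is hard, assuming only that one-way functions exist. The norms are fixed in advance, so the algorithm may be tailored to them. They can be taken within any constant factor greater than one of the Euclidean norm, for which the problem is easy. To our knowledge, this is the first hardness result for such a fixpoint problem in a fixed and efficiently computable norm.

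Our second result, Theorem 12, needs no assumption. If the norm is given by an oracle, then $2^{\Omega(d^{1/4})}$ queries to the map and the norm are required. On these instances, simply iterating $f$ is optimal up to a polynomial. Both results persist when $f$ is also Lipschitz with a constant exponentially close to one (Corollary 14).

Our third result, Theorem 15, concerns the other hypothesis of Banach's theorem. We give a simple polyhedral norm in which a $3/4$-contraction from the cube to $\mathbb R^d$, promised to have a fixpoint in the cube, needs $2^{\Omega(d)}$ queries.

The main construction has two parts. We first build a map that follows an exponentially long hidden line while decreasing a *convex* potential. We then place this potential inside the norm, around a single direction that is indexed by a secret key. The norm contains one such potential for every key. The fixpoint is the key itself, so its distance from a point that carries no information on the key is governed by the right potential. The norm can be evaluated because a vector near that direction reveals the key.

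Several ingredients are borrowed. The recursion that solves one subproblem in order to unlock a second goes back to Bennett [4], and it underlies the hardness results for lines in [5, 19, 13]. Revealing one random vector per query is a technique of Nemirovski [22]. Using cryptography to make queries useless is familiar from learning theory [2]. The closest problem to ours is that of Anagnostides et al. [1], in which the norm is replaced by an *unknown* convex function. We make no claim of novelty for that setting: our point is that the norm is known. A recent cryptographic hardness result for Tarski fixpoints [3] is similar in spirit.

We fall short of the two questions that motivated this work. We do not settle CONTRACTION itself for general norms, because our hard self-maps satisfy (1) but need not contract every pair of points. We also obtain nothing for P-LCP, on which see [21] for recent work. Finally, our maps are accessed through an oracle, so our results do not give hardness for CLS or any of its subclasses.

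## 2 Preliminaries

In this section, we define our problems and state the two known results that we use. We write $t_+=\max\{t,0\}$.

**Definition 1 (CONTRACTION).** Fix a norm $\|\cdot\|$ on $\mathbb R^d$. We are given oracle access to $f:[0,1]^d\to[0,1]^d$, along with $c\in(0,1)$ and $\delta>0$. We are promised that $\|f(p)-f(p')\|\le c\|p-p'\|$ for all $p,p'$. The goal is to find a point $p$ with $\|f(p)-p\|\le\delta$.

**Definition 2 (POINTEDCONTRACTION).** The input and the goal are as in Definition 1. The promise is that $f$ is continuous, and that some $p^*\in[0,1]^d$ satisfies (1) for all $p$.

By Banach's theorem, every instance of the first problem is an instance of the second. In both, $p^*$ is the unique fixpoint, and the iterates of $f$ approach it at rate $c$. Condition (1) says exactly that $f$ contracts the meta-metric $\|p-p^*\|+\|p'-p^*\|$, which has the same additive form as the one used in [12].

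An algorithm runs in *polynomial time* if it is polynomial in $d$, $\log(1/\delta)$ and $\log(1/(1-c))$. A family of norms is *polynomial-time computable* if the norm of a rational vector can be computed to $b$ bits in time polynomial in $b$ and the length of the vector's encoding.

We use the following two results.

- **Pseudorandom functions** [18, 15]. Suppose that one-way functions exist. Then there is a polynomial-time computable function $G(k,P)\in\{0,1\}^{3n}$, defined for $k\in\{0,1\}^n$ and binary strings $P$ of length less than $n$, with the following property. For uniformly random $k$, no randomized polynomial-time oracle algorithm distinguishes $G(k,\cdot)$ from a uniformly random function with non-negligible advantage.
- **Reed–Solomon decoding** [25]. Let $q\ge 2n$ be prime. Given a table $w:\mathbb F_q\to\mathbb F_q$, one can find in polynomial time the polynomial of degree less than $2n$ that differs from $w$ in at most $(q-2n)/2$ places, if there is one.

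## 3 A Hidden Line with a Convex Potential

In this section, we construct a map $F$ and a convex function $Q$. We show that $F$ decreases $Q$ until the end of a line is reached, and that reaching the end takes exponentially many queries.

Fix $n\ge2$. A *node* is a binary string $P$ of length less than $n$, and its *height* is $h=n-|P|$. Each node has a *name* $s_P\in\{0,1\}^{3n}$. We define three functions of $x\in[0,1]^{3nh}$: a map $F_P$, a potential $Q_P$, and an indicator $E_P$ of being near the end. For strings of length $n$ the domain is a single point, and we set $Q_P=0$ and $E_P=1$.

For a node $P$, write $x=(y,x')$ with $y\in[0,1]^{3n}$, and let $D=\|y-s_P\|_\infty$. We use the weights

$$\rho_P=(1-2D)_+,\qquad \alpha_P=\min\{1,(8D-3)_+\},\qquad \beta_P=(1-8D)_+ .$$

At most one of $\alpha_P$ and $\beta_P$ is non-zero. We set $E_P(x)=\rho_P$ if $h=1$, and $E_P(x)=E_{P1}(x')$ otherwise. With $\mu_P=\max\{\rho_P,\,E_{P0}(x')\}$, we define

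$$F_P(x)=\Big((1-\mu_P)\,y+\mu_P\,s_P,\ \ (1-\alpha_P-\beta_P)\,x'+\alpha_PF_{P0}(x')+\beta_PF_{P1}(x')\Big),$$

$$Q_P(x)=\frac13\max\Big\{D+\tfrac1{32}Q_{P1}(x'),\ \ 2D-\tfrac18,\ \ 3D-\tfrac12+\tfrac1{32}Q_{P0}(x')\Big\}. \tag{2}$$

Intuitively, while $y$ is far from $s_P$, the remaining coordinates solve the subproblem $P0$. Finishing it reveals $s_P$ and moves $y$ there, after which the same coordinates solve $P1$. The middle term of (2) separates the two phases.

The map $F_P$ sends the cube to itself, because both of its parts are convex combinations. Formula (2) defines $Q_P$ on all of $\mathbb R^{3nh}$. For the root, we drop the subscript and write $\ell=3n^2$ for the dimension.

**Lemma 3.** For every node $P$, the following hold.

1. $Q_P$ is a maximum of finitely many affine functions $\langle g,x\rangle+b$ with $\|g\|_1\le2$ and $|b|\le2$. In particular, it is convex.
2. $Q_P$ is non-negative. It is at most $1$ on $[0,1]^{3nh}$, and at most $2$ on $[-1,2]^{3nh}$.
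3. Let $x\in[-1,2]^{3nh}$. The first term of (2) can be omitted if $D\ge1/4$, and the third can be omitted if $D\le1/4$. The first term attains the maximum if $D\le1/8$, and the third attains it if $D\ge3/8$.

*Proof.* We use induction on the height. The distance $D$ is the maximum of the functions $\pm(y_i-s_{P,i})$. So every affine piece of $Q_P$ has $\|g\|_1$ and $|b|$ at most $\frac13(3+\frac12+\frac2{32})\le2$. The first term of (2) is non-negative, and the upper bounds follow from $D\le1$ and $D\le2$ respectively.

For the last claim, the contributions of $Q_{P0}$ and $Q_{P1}$ lie in $[0,\frac1{16}]$. Hence the first term is at most the middle one for $D\ge\frac3{16}$, and at least the middle one for $D\le\frac18$. The third term is at most the middle one for $D\le\frac5{16}$, and at least the middle one for $D\ge\frac38$. ∎

Next we show that $F_P$ makes progress at every point that is not at the end.

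**Lemma 4.** Let $P$ have height $h$, and let $\Delta_P(x)=Q_P(x)-Q_P(F_P(x))$. Then $\Delta_P(x)\ge192^{-h}\,(1-E_P(x))$ for all $x\in[0,1]^{3nh}$.

*Proof.* We apply $F_P$ in two steps, moving $x'$ first and $y$ second.

If $\frac18\le D\le\frac38$, then $x'$ does not move. If $D>\frac38$, then by Lemma 3 the third term of (2) is the maximum both before and after $x'$ moves. By convexity, $Q_{P0}$ falls by at least $\alpha_P\Delta_{P0}(x')$. The case $D<\frac18$ is symmetric, using the first term.

Moving $y$ then reduces $D$ by $\mu_PD$, and so reduces each term of (2) by at least this much. Therefore

$$3\Delta_P(x)\ \ge\ \mu_PD+\tfrac1{32}\big(\alpha_P\Delta_{P0}(x')+\beta_P\Delta_{P1}(x')\big).$$

If $h=1$, then $\mu_P=1$, and $3\Delta_P\ge D\ge(1-E_P)/2$. If $h\ge2$, put $\kappa=192^{-(h-1)}$ and use the inductive hypothesis, which also shows that every summand above is non-negative.

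- If $D\le\frac1{16}$, then $\beta_P\ge\frac12$, so $3\Delta_P\ge\frac{\kappa}{64}(1-E_P)$.
- If $\frac1{16}\le D\le\frac7{16}$, then $\mu_P\ge\frac18$, so $3\Delta_P\ge\frac1{128}\ge\frac\kappa{64}$.
- If $D\ge\frac7{16}$, then $\alpha_P\ge\frac12$, so $3\Delta_P\ge\frac7{16}E_{P0}+\frac\kappa{64}(1-E_{P0})\ge\frac\kappa{64}$.

In each case $\Delta_P\ge\frac{\kappa}{192}(1-E_P)$. ∎

Finally, we show that each query reveals at most one new name.

**Lemma 5.** Choose the names independently and uniformly at random. Suppose that an algorithm makes at most $2^n-2$ queries to $F$ and then outputs a point. The probability that some query or the output has $E(x)>0$ is at most $2^{-n}$.

*Proof.* Give the nodes *ranks* $1,\dots,2^n-1$ by an in-order traversal, so that $P$ comes after the subtree of $P0$ and before the subtree of $P1$. Split $x$ into $n$ blocks of $3n$ coordinates. Say that $x$ *hits* $P$ if block $|P|+1$ is at $\ell_\infty$-distance less than $\frac12$ from $s_P$. A node that is not hit has $(\rho_P,\alpha_P,\beta_P)=(0,1,0)$. Moreover, $E(x)>0$ only if $x$ hits the node of rank $2^n-1$.

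Define $F^{(i)}$ in the same way as $F$, with two changes. The weights of all nodes of rank at least $i$ are fixed to $(0,1,0)$, and all names of rank greater than $i$ are replaced by zero. Then $F^{(i)}$ depends only on the names of rank at most $i$.

We claim that $F^{(i)}(x)=F(x)$ if $x$ hits no node of rank at least $i$. The weights agree, so we need only consider the terms $\mu_Ps_P$. Such a term contributes only if the recursion reaches $P$ with positive weight and $\mu_P>0$. There are three ways for this to happen.

- $P$ is hit. Then its rank is less than $i$.
- $P$ has height at least two, and the last node in the subtree of $P0$ is hit. That node immediately precedes $P$, so $P$ has rank at most $i$.
- $P$ has height one. Either $P=0^{n-1}$, which has rank one, or $P=P'10\cdots0$ immediately follows $P'$. In the second case the recursion reaches $P$ only if $\beta_{P'}>0$, so $P'$ is hit and $P$ has rank at most $i$.

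This proves the claim.

Now run the algorithm, answering its $i$-th query with $F^{(i)}$, and treat the output as one further query. The $i$-th point is independent of the names of rank at least $i$. So it hits any given one of those nodes with probability at most $2^{-3n}$. There are fewer than $2^n$ points and fewer than $2^n$ nodes, so such a hit occurs with probability at most $2^{-n}$. If none occurs, then the run agrees with the run on $F$. In that case no point hits the last node, since $i\le2^n-1$ throughout. ∎

## 4 From the Potential to a Norm

In this section, we build one norm out of many copies of $Q$, and we turn $F$ into an instance of POINTEDCONTRACTION for that norm.

Fix a rational $\theta\in(0,\frac1{100}]$, and let $q$ be the least prime that is at least $16n^2/\theta^2$. We work in dimension $d=q^2+\ell$, which is $O(n^4)$ for fixed $\theta$. We write vectors as pairs whose first part lies in $\mathbb R^{q^2}$ and whose second part lies in $\mathbb R^\ell$.

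### 4.1 Keys

Consider the polynomials over $\mathbb F_q$ of degree less than $2n$ whose $n$ lowest coefficients lie in $\{0,1\}$. A *key* is the indicator vector $K\in\{0,1\}^{\mathbb F_q\times\mathbb F_q}$ of the graph of such a polynomial. Its *seed* is the string formed by those $n$ coefficients. Each seed belongs to $q^n$ keys. We have $\langle K,K\rangle=q$, and distinct keys satisfy $\langle K,K'\rangle<2n\le\theta^2q/8$.

The next lemma is a form of the Johnson bound.

**Lemma 6.** For every $z\in\mathbb R^{q^2}$, fewer than $8/\theta^2$ keys satisfy $\langle K,z\rangle>\frac\theta2\sqrt q\,\|z\|_2$.

*Proof.* Suppose that $M\ge1$ keys do so, and let $\Sigma$ be their sum. By Cauchy–Schwarz, $M\frac\theta2\sqrt q<\|\Sigma\|_2$. We also have $\|\Sigma\|_2^2\le Mq+M^2\theta^2q/8$. Together these give $M\theta^2/8<1$. ∎

### 4.2 The norm

Let $\mathcal K$ be a set of keys, and suppose that each $K\in\mathcal K$ comes with its own assignment of names to nodes. Write $F_K,Q_K,E_K$ for the resulting functions at the root. Put

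$$Q_K^+(x)=\max\big\{Q_K(x),\ 3\,\mathrm{dist}_\infty(x,[0,1]^\ell)\big\}.$$

This agrees with $Q_K$ on the cube. By Lemma 3, it is a maximum of affine functions $\langle g,x\rangle+b$ with $\|g\|_1\le3$ and $|b|\le3$. Let $H_K(x,\tau)$ be the maximum of the corresponding linear functions $\langle g,x\rangle+b\tau$, so that $H_K(x,1)=Q_K^+(x)$.

Let $R=(1+\theta)\sqrt q$. For $v=(u,x)$, put $\tau=-\langle K,u\rangle/q$ and

$$S_K(v)=R\tau+\theta\,\|u+\tau K\|_2+\tfrac\theta6H_K(x,\tau).$$

Our norm is

$$N(v)=\max\Big\{\|v\|_2,\ \max_{K\in\mathcal K}S_K(v),\ \max_{K\in\mathcal K}S_K(-v)\Big\}.$$

**Lemma 7.** $N$ is a norm, and $\|v\|_2\le N(v)\le(1+3\theta)\|v\|_2$. Moreover, $S_K(v)\le\|v\|_2$ unless

$$-\langle K,u\rangle>(1-3\theta)\sqrt q\,\|v\|_2 . \tag{3}$$

*Proof.* Each $S_K$ is convex and positively homogeneous, because $\tau$ is linear in $v$. So $N$ has these properties too. It is also symmetric and at least $\|v\|_2$, and hence it is a norm.

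The vector $u+\tau K$ is the projection of $u$ orthogonal to $K$, so its length is at most $\|v\|_2$. We also have $|H_K(x,\tau)|\le3\|x\|_\infty+3|\tau|\le6\|v\|_2$. Thus

$$S_K(v)\le(1+\theta)\sqrt q\,\tau+2\theta\|v\|_2 .$$

Since $\sqrt q\,\tau\le\|v\|_2$, the upper bound on $N$ follows. If (3) fails, then $\sqrt q\,\tau\le(1-3\theta)\|v\|_2$, and we use $(1+\theta)(1-3\theta)+2\theta\le1$. ∎

The next lemma is the heart of the construction. Its first part says that the norm reproduces $Q_K$ around the direction $-K$. Its second part says that moving the first coordinates cannot reduce the norm, unless the move is correlated with $K$. We measure this correlation by

$$r_K(z)=\Big(\tfrac{2}{\sqrt q}\langle K,z\rangle-\theta\|z\|_2\Big)_+ .$$

**Lemma 8.** Let $K\in\mathcal K$, $x\in[0,1]^\ell$ and $z\in[0,1]^{q^2}$. Then

1. $N(-K,x)=R+\frac\theta6Q_K(x)$, and
2. $N(z-K,x)\ge R+\frac\theta6Q_K(x)-r_K(z)$.

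*Proof.* For $v=(-K,x)$ we have $\tau=1$ and $u+\tau K=0$, so $S_K(v)=R+\frac\theta6Q_K(x)\ge R$. Since $\ell\le2\theta q$, we also have $\sqrt q\le\|v\|_2\le\sqrt{q+\ell}\le R$. Condition (3) fails at $v$ for every other key, because $\langle K',K\rangle\le\theta^2q/8$. It fails at $-v$ for every key, because keys are non-negative. By Lemma 7, the maximum that defines $N(v)$ is attained by $S_K(v)$.

For $v=(z-K,x)$, let $\sigma=\langle K,z\rangle/q\ge0$. Then $\tau=1-\sigma$ and $u+\tau K=z-\sigma K$. We have

$$\|z-\sigma K\|_2\ge\|z\|_2-\sigma\sqrt q\qquad\text{and}\qquad H_K(x,1-\sigma)\ge Q_K(x)-3\sigma .$$

Therefore

$$N(v)\ge S_K(v)\ge R+\tfrac\theta6Q_K(x)-\big((1+2\theta)\sqrt q+\tfrac\theta2\big)\sigma+\theta\|z\|_2 .$$

The coefficient of $\sigma$ is at most $2\sqrt q$, which gives the claim. ∎

Although $N$ is a maximum over exponentially many keys, only a key that satisfies (3) can matter, and such a key can be decoded from $v$. The proof of the following lemma is in Appendix A.

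**Lemma 9.** Suppose that $\mathcal K$ is the set of all keys, and that the name of a node under a key can be computed in time polynomial in $n$. Then, for fixed $\theta$, the norms $N$ are polynomial-time computable.

### 4.3 The map

For $K\in\mathcal K$ and $p=(z,x)\in[0,1]^d$, define

$$\lambda(p)=\min\{1,\ r_K(z)+E_K(x)\},\qquad f_K(p)=\big(\lambda(p)\,K,\ (1-\lambda(p))\,F_K(x)\big).$$

This is a continuous self-map of $[0,1]^d$. We set

$$p^*=(K,0),\qquad \delta=\tfrac\theta{12}\,192^{-n},\qquad c=1-\delta/d .$$

**Lemma 10.** For all $p\in[0,1]^d$ we have $N(f_K(p)-p^*)\le c\,N(p-p^*)$. If $\lambda(p)<1$, then $N(f_K(p)-p)>\delta$.

*Proof.* If $\lambda(p)=1$, then $f_K(p)=p^*$ and there is nothing to prove. So suppose that $\lambda=r_K(z)+E_K(x)<1$.

We have $f_K(p)-p^*=(1-\lambda)\,(-K,F_K(x))$. The two parts of Lemma 8 therefore give

$$N(f_K(p)-p^*)\le R+\tfrac\theta6Q_K(F_K(x))-\lambda R,\qquad N(p-p^*)\ge R+\tfrac\theta6Q_K(x)-\lambda .$$

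We subtract, and use Lemma 4 together with $R\ge2$ and $\lambda\ge E_K(x)$. This gives

$$N(p-p^*)-N(f_K(p)-p^*)\ \ge\ 2\delta\,(1-E_K(x))+E_K(x)\ \ge\ 2\delta .$$

The first claim follows because $N(p-p^*)\le(1+3\theta)\sqrt d\le2d$. The second follows from the triangle inequality. ∎

So $(f_K,c,\delta)$ is an instance of POINTEDCONTRACTION for $N$, and its size is polynomial in $n$. The map is also well behaved, as the next lemma shows. Its proof is in Appendix A.

**Lemma 11.** The map $f_K$ is $22n\sqrt d$-Lipschitz with respect to $N$.

## 5 POINTEDCONTRACTION is Hard

In this section, we prove our two main results. Both proofs compare $f_K$ with the *blind* map

$$f^\circ(z,x)=(0,F_K(x)).$$

The blind map depends on $K$ only through the names. It agrees with $f_K$ wherever $\lambda=0$, and by Lemma 10 no such point is a solution. So it suffices to show that an algorithm is unlikely to query or output any point with $\lambda>0$. In particular, it does not matter how the oracle rounds the irrational values that $f_K$ may take at those points.

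**Theorem 12.** Fix a rational $\theta\in(0,\frac1{100}]$. For every $n\ge2$ there is a distribution over norms $N$ and instances of POINTEDCONTRACTION for $N$ with

$$d=O(n^4),\qquad \delta,\ 1-c\ \ge\ 2^{-O(n)},\qquad \|\cdot\|_2\le N\le(1+3\theta)\|\cdot\|_2,$$

for which the following holds. Every randomized algorithm that makes at most $2^n-2$ queries to the map and the norm finds a solution with probability at most $2^{1-n}$.

*Proof.* Choose $K$ uniformly at random. Choose its names uniformly at random and independently of $K$. Let $\mathcal K=\{K\}$, and use the instance $(f_K,c,\delta)$.

Call a query to the map, or the output, *lucky* if $\lambda>0$ there. Call a query $v$ to the norm lucky if $v$ or $-v$ satisfies (3). By Lemma 7, all answers before the first lucky query agree with those of $f^\circ$ and $\|\cdot\|_2$. So it suffices to bound the probability of a lucky query in the run that uses $f^\circ$ and $\|\cdot\|_2$ throughout.

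In that run, Lemma 5 shows that a point with $E_K(x)>0$ appears with probability at most $2^{-n}$.

The run is also independent of $K$. By Lemma 6, a fixed point $(z,x)$ has $r_K(z)>0$ for fewer than $8/\theta^2$ keys. Applying the lemma to $u$ and $-u$, a fixed norm query is lucky for fewer than $16/\theta^2\le q$ keys. There are at least $q^n$ keys, so these events have total probability at most $2^nq^{1-n}\le2^{-n}$. ∎

Iterating $f_K$ finds a solution in $2^{O(n)}$ steps. So on these instances no algorithm improves on iteration by more than a polynomial.

We now remove the oracle for the norm. The norm will contain the potentials of all keys at once, and so it will no longer depend on the instance.

**Theorem 13.** Suppose that one-way functions exist, and fix a rational $\theta\in(0,\frac1{100}]$. There is a polynomial-time computable family of norms $N_n$, in dimension $O(n^4)$ and with $\|\cdot\|_2\le N_n\le(1+3\theta)\|\cdot\|_2$, for which POINTEDCONTRACTION has no randomized polynomial-time algorithm.

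Indeed, there is an efficiently samplable distribution over instances with $\delta,\,1-c\ge2^{-O(n)}$ on which every such algorithm succeeds with negligible probability.

*Proof.* Let $\mathcal K$ be the set of all keys. Under a key with seed $k$, give node $P$ the name $G(k,P)$. Let $N_n$ be the resulting norm. By Lemmas 7 and 9, it has the stated properties. We choose $K$ uniformly at random and use the instance $(f_K,c,\delta)$, which is valid by Lemma 10.

Let $\mathcal A$ be a randomized algorithm that runs in time $T(n)$, where $T$ is a polynomial. As before, it suffices to run $\mathcal A$ with $f^\circ$, and to bound the probability that some query or the output has $r_K(z)>0$ or $E_K(x)>0$.

For the first event, fix the seed of $K$ and the coins of $\mathcal A$. This determines the whole run, while $K$ remains uniform over $q^n$ keys. By Lemma 6, the event has probability at most $8(T(n)+1)/(\theta^2q^n)$, which is negligible.

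For the second event, consider the following algorithm $\mathcal B$, which has oracle access to a function from nodes to names. It runs $\mathcal A$, and answers each query with the blind map built from those names. It accepts if some query or the output has $E(x)>0$.

The algorithm $\mathcal B$ runs in polynomial time. Indeed, at most one of $\alpha_P$ and $\beta_P$ is non-zero, so evaluating $F$ follows a single branch of the tree and reads $O(n)$ names.

If the oracle of $\mathcal B$ is a uniformly random function and $n$ is large, then by Lemma 5 it accepts with probability at most $2^{-n}$. Since $G$ is pseudorandom, $\mathcal B$ also accepts with negligible probability when its oracle is $G(k,\cdot)$ for uniform $k$. This is exactly the probability of the second event. ∎

The hard maps can also be made almost non-expansive on all pairs of points.

**Corollary 14.** For every fixed $a\ge1$, Theorems 12 and 13 remain true for maps that are also $(1+2^{-n^a})$-Lipschitz in the norm, with the bounds on $\delta$ and $1-c$ replaced by $2^{-O(n^a)}$.

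*Proof.* Let $\eta=2^{-n^a}/(22nd)$, and replace $f_K$ by $g(p)=(1-\eta)p+\eta f_K(p)$. This is a self-map of the cube, and it has the required Lipschitz constant by Lemma 11. By convexity of the norm, it satisfies (1) with factor $1-\eta(1-c)$. A query to $g$ can be answered with one query to $f_K$. Finally, $N(g(p)-p)\le\eta\delta$ holds exactly when $N(f_K(p)-p)\le\delta$. ∎

## 6 CONTRACTION is Hard without an Invariant Domain

In this section, we keep the full contraction property, but allow the map to leave the cube on which it can be queried. For $\ell_2$ and $\ell_\infty$ this makes no difference, since clipping to the cube is non-expansive in those norms. For other norms it does.

Split $\mathbb R^{10n}$ into $n$ blocks of ten coordinates. Let $A$ be the invertible linear map that acts on each block by

$$(v_1,\dots,v_{10})\mapsto(v_1,\ \dots,\ v_9,\ v_{10}-v_1-\dots-v_9),$$

and let $\|v\|_A=\|Av\|_\infty$.

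**Theorem 15.** Consider maps $f:[0,1]^{10n}\to\mathbb R^{10n}$ that are $\frac34$-contracting with respect to $\|\cdot\|_A$ and have a fixpoint in the cube. Any randomized algorithm that finds $p$ with $\|f(p)-p\|_A<\frac16$, with probability at least $\frac12$ on every such map, makes at least $\frac12(9/4)^n-1$ queries.

*Proof.* Choose $j_1,\dots,j_n\in\{1,\dots,9\}$ uniformly at random, and let block $i$ of $p^*$ be $e_{j_i}+e_{10}$. Then block $i$ of $Ap^*$ is $e_{j_i}$. Let $t(p)=\|p-p^*\|_A$. Define $f$ by letting each coordinate $(Af(p))_k$ be the point nearest to $\frac12$ in the interval

$$\big[(Ap^*)_k-\tfrac34t(p),\ (Ap^*)_k+\tfrac34t(p)\big].$$

Each such coordinate changes by at most $\frac34|t(p)-t(p')|\le\frac34\|p-p'\|_A$ between $p$ and $p'$. So $f$ is $\frac34$-contracting, and $f(p^*)=p^*$.

If $t(p)\ge\frac23$, then every coordinate of $Af(p)$ equals $\frac12$, so the answer is independent of $p^*$. Such a point is not a solution, because $\|f(p)-p\|_A\ge t(p)/4$.

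If $t(p)<\frac23$, then in each block $i$ the coordinate $j_i$ exceeds $\frac13$, and the first nine coordinates sum to less than $\frac53$. At most four of these nine non-negative coordinates can then exceed $\frac13$. So a fixed point of the cube has $t(p)<\frac23$ with probability at most $(4/9)^n$. A union bound over the queries and the output, in the run with constant answers, completes the proof. ∎

## A Missing Proofs from Section 4

### A.1 Proof of Lemma 9

By symmetry, it suffices to compute $\max\{\|v\|_2,\max_KS_K(v)\}$ for a rational vector $v=(u,x)$. By Lemma 7, only keys that satisfy (3) matter.

Suppose that $K$ satisfies (3), and let $\pi$ be its polynomial. Then $u\ne0$, and the unit vector $w=-u/\|u\|_2$ has $\langle w,K\rangle/\sqrt q>1-3\theta$. Hence $\|w-K/\sqrt q\|_2^2<6\theta$.

View $-u$ as a $q\times q$ matrix, and record the position of a largest entry in each row. Suppose that in row $a$ this position is some $j\ne\pi(a)$. Then $w_{a,j}\ge w_{a,\pi(a)}$, so the row contributes at least

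$$\big(1/\sqrt q-w_{a,\pi(a)}\big)^2+w_{a,j}^2\ \ge\ \frac1{2q}$$

to the squared distance. So the recorded table differs from $\pi$ in fewer than $12\theta q\le(q-2n)/2$ places, and Reed–Solomon decoding finds $\pi$. We therefore run the decoder, and evaluate $S_K(v)$ only if it returns a key for which $\tau>0$.

For $\tau>0$ we have $H_K(x,\tau)=\tau\,Q_K^+(x/\tau)$. Let $t$ be the $\ell_\infty$-distance from $x/\tau$ to the cube. By Lemma 3, $Q_K$ is $2$-Lipschitz in $\ell_\infty$ and at most $1$ on the cube, so $Q_K(x/\tau)\le1+2t$.

If $t\ge1$, it follows that $Q_K^+(x/\tau)=3t$. If $t<1$, then $x/\tau\in[-1,2]^\ell$. The third part of Lemma 3 then lets us evaluate (2) with one recursive call per level, reading $n$ names in total. All remaining operations are rational arithmetic and a constant number of square roots. ∎

### A.2 Proof of Lemma 11

We first show by induction that $F_P$ is $16h$-Lipschitz in $\ell_\infty$. The functions $\rho_P$, $E_P$ and $\mu_P$ are $2$-Lipschitz, so the first block of $F_P$ is $3$-Lipschitz. For $h\ge2$, the remaining blocks form a convex combination of three maps into the cube, each of which is $16(h-1)$-Lipschitz. The weights $\alpha_P$ and $\beta_P$ are each $8$-Lipschitz, so the combination is $16h$-Lipschitz.

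The function $r_K$ is $3$-Lipschitz in $\ell_2$, so $\lambda$ is $5$-Lipschitz in $\ell_2$. Hence

$$\|f_K(p)-f_K(p')\|_2\le\big(5\sqrt d+16n\sqrt\ell\,\big)\,\|p-p'\|_2\le21n\sqrt d\,\|p-p'\|_2 .$$

Passing from $\ell_2$ to $N$ loses a factor of at most $1+3\theta\le1.03$, by Lemma 7. ∎
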